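\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathbf{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal rates in nonlocal homogenization]{Littlewood--Paley barriers for fractional Hamilton--Jacobi equations, and optimal rates of convergence in periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate of periodic homogenization for stationary Bellman equations with uniformly elliptic integro-differential operators of order $\sigma\in(0,2)$. The kernels may depend on the slow variable, the fast variable and the control. If the data are $\alpha$-H\"older continuous, for any $\alpha\in(0,1)$, the error is $O(\epsilon^{\min\{\alpha,\sigma\}})$, and this order is attained. The best previous rate, due to Ciomaga, Rodriguez-Paredes and Topp, was $\epsilon^{\sigma\alpha/(2+\alpha)}$, for $\alpha$ below a non-explicit threshold. For data of class $C^\alpha$ in the slow variable, with $1<\alpha<2$, we obtain the rate $\epsilon^{\min\{\sigma,1\}}$, which is also optimal in general. For Lipschitz data this rate holds with a logarithmic loss when $\sigma\ge1$. The proof uses no new regularity of the effective solution. Instead, we use convexity to construct sub- and supersolutions of the effective problem that are strict in proportion to its local roughness.
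\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which the solutions of the nonlocal Hamilton--Jacobi equation
\begin{equation}\label{eq:eps}
	u^\epsilon(x)+\sup_{\theta\in\Theta}\big\{-L^\theta_{x,\frac x\epsilon}u^\epsilon(x)-\ell^\theta\big(x,\tfrac x\epsilon\big)\big\}=0\quad\text{in }\R^N
\end{equation}
converge as $\epsilon\to0$. The controls $\theta$ range over a compact metric space $\Theta$, the data are periodic in $y=x/\epsilon$, and
\[
	L^\theta_{x,y}\varphi(x'):=\mathrm{P.V.}\int_{\R^N}\big(\varphi(x'+z)-\varphi(x')\big)K^\theta(x,y,z)\,dz.
\]
As a function of $z$, the kernel is even, homogeneous and comparable to $|z|^{-N-\sigma}$, with $\sigma\in(0,2)$. It is only measurable in the direction of $z$.

Ciomaga, Rodriguez-Paredes and Topp~\cite{CRT26} proved that $u^\epsilon$ converges to the unique bounded classical solution of an effective equation
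\begin{equation}\label{eq:bar}
	u(x)+\sup_{\mu\in\A(x)}\big\{-\overline L^\mu_xu(x)-\overline\ell^\mu(x)\big\}=0\quad\text{in }\R^N,
\end{equation}
in which the data are averaged against the viscosity Mather measures $\mu\in\A(x)$. For $\alpha$-H\"older data, they showed that $u\in C_b^{\sigma+\alpha}(\R^N)$ and that $\|u^\epsilon-u\|_\infty\le C\epsilon^{\sigma\alpha/(2+\alpha)}$. Both results require $\sigma+\alpha\notin\mathbb N$ and $\alpha<\bar\alpha$, where $\bar\alpha$ is the non-explicit exponent in Serra's nonlocal Evans--Krylov theorem~\cite{Serra15}. They left open whether their rate is optimal.

Under the same structural assumptions, we prove that
\begin{equation}\label{eq:intro}
	\|u^\epsilon-u\|_{L^\infty(\R^N)}\le C\epsilon^{\min\{\alpha,\sigma\}}\qquad\text{for all }\alpha\in(0,1)\text{ and }\sigma\in(0,2),
\end{equation}
and that this is optimal for every such pair, in every dimension. There is no logarithm at $\alpha=\sigma$, and the H\"older exponent in the fast variable does not affect the rate. Theorems~\ref{thm:main} and~\ref{thm:sharp} also cover $1\le\alpha<2$. In that range, one logarithm separates our upper and lower bounds when $\alpha=1\le\sigma$.

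The main difficulty is the range $\alpha\ge\bar\alpha$. The error in a two-scale expansion is governed by the oscillation of the quantities $L^\theta_{x,y}u$, and these are only known to be H\"older continuous with exponents below $\bar\alpha$. For second-order Bellman equations, the corresponding loss of regularity does occur~\cite{FR26}. We therefore do not bound the error by a constant. We bound it by a small multiple of a \emph{function} $E(x)$, which measures the size of the Littlewood--Paley pieces of $u$ near $x$. We then construct a subsolution and a supersolution of~\eqref{eq:bar}, both close to $u$, that are strict by a multiple of $E(x)$.

The construction rests on two observations. First, if $f$ is a Littlewood--Paley piece of $u$ at scale $s$, then the remainder in Kato's inequality for $|f|$ controls $s^{-\sigma}$ times a local average of $|f|$. Second, the unfavorable term in that inequality is controlled by the amount by which a mollification of $u$ is a strict subsolution. This is where the convexity of the equation is used.

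\subsection{Related literature}
The perturbed test function method is due to Evans~\cite{E89,E92}. Camilli and Marchi~\cite{CM09} made it quantitative for convex second-order equations, and Marchi~\cite{Marchi} combined it with continuous dependence estimates for the cell problem, as we do here. Kim and Lee~\cite{KL16} obtained higher-order expansions under smoothness assumptions. Guo, Tran and Yu~\cite{GTY20} showed that the rate $\epsilon$ is optimal for linear equations in nondivergence form. Sprekeler and Tran~\cite{ST26} treat Bellman and Isaacs equations under a Cordes condition.

For nonlocal equations in nondivergence form, qualitative periodic homogenization goes back to Arisawa~\cite{A09} and Schwab~\cite{S10}. Rodr\'iguez-Paredes and Topp~\cite{RPT23} proved a rate for kernels independent of $x$, together with the representation formula behind~\eqref{eq:bar}. The closest work to ours is~\cite{CRT26}, from which we take the solvability of the cell problem and of the effective problem. Rates in $L^1$ and $L^2$ for linear symmetric jump operators, a class different from ours, can be found in~\cite{CCKW24,KNW26} and their references.

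Several of our tools have earlier sources. The use of mollified subsolutions of a convex equation in error estimates is due to Krylov~\cite{Kr00}; see also Barles and Jakobsen~\cite{BJ07}. The fact that averages of solutions are subsolutions is also central in the work of Caffarelli and Silvestre~\cite{CS11}. Our use of Kato's inequality is a pointwise relative of the frequency localized maximum principle of Wang and Zhang~\cite{WZ11} and of the Bernstein inequalities of Li~\cite{Li13}. The functions $F_j$ in~\eqref{eq:E} resemble the frequency envelopes of Tao~\cite{Tao01}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:main} gives the assumptions, the results we quote, and our two theorems. The barriers are built in Section~\ref{sec:barriers}. The rate is proved in Section~\ref{sec:rates}, and its optimality in Section~\ref{sec:sharp}. The Appendix contains two elementary lemmas, on convolution kernels and on oscillatory integrals.

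\section{Assumptions and main results}\label{sec:main}

\subsection{Notations}\hfill

\noindent\textbf{Spaces.} We write $\T^N=\R^N/\Z^N$ and $X=\T^N\times\Theta$. The ball of center $x$ and radius $s$ is $B_s(x)$, and $B_s=B_s(0)$. For noninteger $\alpha>0$, $C^\alpha_b$ is the usual space of bounded H\"older functions. For $\alpha=1$ it denotes the bounded \emph{Lipschitz} functions.

\smallskip
\noindent\textbf{Operators.} Fix $0<\Lambda_0\le\Lambda$. The class $\mathcal L_0$ consists of the even Borel kernels $K$ with $\Lambda_0\le|z|^{N+\sigma}K(z)\le\Lambda$. With $\delta^2\varphi(x,z)=\varphi(x+z)+\varphi(x-z)-2\varphi(x)$, we set
\[
	L_K\varphi(x):=\frac12\int_{\R^N}\delta^2\varphi(x,z)K(z)\,dz,\qquad
	\DD\varphi(x):=\int_{\R^N}\frac{|\delta^2\varphi(x,z)|}{|z|^{N+\sigma}}\,dz.
\]
The extremal operators are $\MM^+=\sup_{K\in\mathcal L_0}L_K$ and $\MM^-=\inf_{K\in\mathcal L_0}L_K$.

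\smallskip
\noindent\textbf{Constants.} The letters $c,C$ denote positive constants depending only on $N,\sigma,\Lambda_0,\Lambda$ and on the numbers $\alpha,\alpha_0,C_0$ below. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Assumptions and the effective problem}
The kernel $K$ is Borel measurable, and $K$ and $\ell$ satisfy the following conditions.
\begin{enumerate}[start=0,label=\textup{(H\arabic*)}]
\item\label{H0} \emph{Ellipticity and homogeneity.} Each $K^\theta(x,y,\cdot)$ belongs to $\mathcal L_0$ and is positively homogeneous of degree $-(N+\sigma)$.
\item\label{H1} \emph{Continuity in the control.} $K^\theta(x,y,z)$ and $\ell^\theta(x,y)$ are continuous in $\theta$.
\item\label{H2} \emph{Regularity in $x$ and $y$.} There are $\alpha\in(0,2)$, $\alpha_0\in(0,1)$ and $C_0>0$ such that each of the functions $F=\ell^\theta$ and $F=|z|^{N+\sigma}K^\theta(\cdot,\cdot,z)$, for $\theta\in\Theta$ and $z\ne0$, satisfies
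\[
	\sup_{y}\|F(\cdot,y)\|_{C^\alpha(\R^N)}+\sup_x\,[F(x,\cdot)]_{C^{\alpha_0}(\T^N)}\le C_0.
\]
\end{enumerate}
For $\alpha=\alpha_0<1$, these are the hypotheses (H0)--(H5) of~\cite{CRT26}. We put
\[
	\alpha_*:=\min\{\alpha,\sigma,1\},\qquad
	\omega(\epsilon):=\begin{cases}\epsilon\,(1+|\log\epsilon|)&\text{if }\alpha=1\le\sigma,\\ \epsilon^{\alpha_*}&\text{otherwise.}\end{cases}
\]
We also fix $0<\gamma<\min\{\bar\alpha,\alpha_*,\alpha_0,2-\sigma\}$ with $\sigma+\gamma\ne1$, where $\bar\alpha=\bar\alpha(N,\sigma,\Lambda_0,\Lambda)>0$ is the exponent in~\cite[Theorem~2.1]{CRT26}. The results of~\cite{CRT26} then apply with the exponent $\gamma$.

Let $Y$ be the space of $\phi\in C(X)$ with $\|\phi\|_*:=\sup_\theta\|\phi(\cdot,\theta)\|_{C^\gamma(\T^N)}<\infty$. Let $\A(x)$ be the set of probability measures $\mu$ on $X$ with the following property: $\int\phi\,d\mu\ge0$ whenever $\phi\in C(X)$ and the inequality $\sup_\theta\{-L^\theta_{x,y}w(y)-\phi(y,\theta)\}\le0$ has a viscosity solution $w\in C(\T^N)$. We write $\overline L^\mu_x$ and $\overline\ell^\mu(x)$ for the averages of $L^\theta_{x,y}$ and $\ell^\theta(x,y)$ with respect to $\mu$. For fixed $x$ and $\mu$, the operator $\overline L^\mu_x$ is translation invariant, with kernel in $\mathcal L_0$.

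\begin{thm}[{\cite[Proposition~4.2 and Sections~5.2, 5.4]{CRT26}; see also \cite{RPT23}}]\label{thm:known}
Assume \ref{H0}--\ref{H2}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\epsilon\in(0,1)$, equation~\eqref{eq:eps} has a unique solution $u^\epsilon\in C_b^{\sigma+\gamma}(\R^N)$, and $\|u^\epsilon\|_\infty\le C$.
\item For $x\in\R^N$ and $\phi\in Y$, there is a unique pair, consisting of a number $\FF(x,\phi)$ and a function $w=w[x,\phi]\in C^{\sigma+\gamma}(\T^N)$, such that
\begin{equation}\label{eq:cell}
	\inf_{\theta\in\Theta}\big\{L^\theta_{x,y}w(y)+\phi(y,\theta)\big\}=\FF(x,\phi)\quad\text{in }\T^N,\qquad\int_{\T^N}w\,dy=0.
\end{equation}
Moreover, $\|w\|_{C^{\sigma+\gamma}}\le C\|\phi\|_*$ and $\FF(x,\phi)=\min_{\mu\in\A(x)}\int_X\phi\,d\mu$.
\item Equation~\eqref{eq:bar} has a unique solution $u\in C_b^{\sigma+\gamma}(\R^N)$, and $\|u\|_{C^{\sigma+\gamma}(\R^N)}\le C$.
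\end{enumerate}
\end{thm}

We also use the local maximum principle~\cite[Theorem~5.1]{CS11} and the H\"older estimate~\cite[Theorem~12.1]{CS09} of Caffarelli and Silvestre; see also~\cite[Section~3.3]{FRRO24}.

\begin{thm}[\cite{CS09,CS11}]\label{thm:CS}
There is $\eta\in(0,\gamma]$, depending only on $N,\sigma,\Lambda_0,\Lambda,\gamma$, with the following property. Let $f\in C_b^{\sigma+\gamma}(\R^N)$ satisfy $\int|f(x)|(1+|x|)^{-N-\sigma}dx\le1$ and $\MM^+f\ge-1$ in $B_8$. Then $f\le C$ in $B_4$. If also $\MM^-f\le1$ in $B_8$, then $\|f\|_{C^\eta(B_2)}\le C$.
\end{thm}

\subsection{Optimal rates of convergence}

\begin{thm}[Rate of convergence]\label{thm:main}
Let $\sigma,\alpha\in(0,2)$, and assume \ref{H0}--\ref{H2}. Then, for all $\epsilon\in(0,1)$,
\[
	\|u^\epsilon-u\|_{L^\infty(\R^N)}\le C\omega(\epsilon).
\]
In particular,~\eqref{eq:intro} holds.
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
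Let $\sigma,\alpha\in(0,2)$. If both exceed $1$, assume $N\ge2$. There are data satisfying \ref{H0}--\ref{H2}, with $\Theta$ a single point, such that $\|u^\epsilon-u\|_{L^\infty(\R^N)}\ge c\,\epsilon^{\alpha_*}$ for all sufficiently small $\epsilon$.
\end{thm}

We have not determined whether the logarithm is necessary when $\alpha=1\le\sigma$.

\section{Barriers for the effective problem}\label{sec:barriers}

The parameter $\epsilon$ does not appear in this section. After two lemmas on the effective operator, we decompose $u$ into dyadic pieces and assemble them into the barriers of Proposition~\ref{prop:barrier}.

\subsection{The effective operator}
For $\varphi\in C_b^{\sigma+\gamma}(\R^N)$, let $\LL_x\varphi(x'')$ denote the function $(y,\theta)\mapsto L^\theta_{x,y}\varphi(x'')$. By \ref{H1} and \ref{H2}, it belongs to $Y$, and
\begin{equation}\label{eq:LL}
	\|\LL_x\varphi(x'')\|_*\le C\,\DD\varphi(x''),\qquad
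	\|\LL_x\varphi(x'')-\LL_{x'}\varphi(x'')\|_\infty\le C|x-x'|^{\alpha_*}\DD\varphi(x'').
\end{equation}
The same bounds hold if the integrals are restricted to the complement of a ball $B_s$. Set
\[
	\II\varphi(x):=\FF\big(x,\LL_x\varphi(x)+\ell(x,\cdot)\big)=\min_{\mu\in\A(x)}\big\{\overline L^\mu_x\varphi(x)+\overline\ell^\mu(x)\big\}.
\]
Then~\eqref{eq:bar} reads $u=\II u$. Note also that $[u]_{C^{\alpha_*}}\le C$, since $\alpha_*\le\min\{\sigma,1\}$.

\begin{lema}[Continuous dependence]\label{lem:cell}
For $x,x'\in\R^N$ and $\phi,\phi'\in Y$,
\[
	|\FF(x,\phi)-\FF(x',\phi')|+\big\|w[x,\phi]-w[x',\phi']\big\|_{C^\eta(\T^N)}\le C\big(\|\phi-\phi'\|_\infty+|x-x'|^{\alpha_*}\|\phi'\|_*\big).
\]
\end{lema}

\begin{proof}
Let $Q$ be the quantity in parentheses, and let $f=w[x,\phi]-w[x',\phi']$. By~\eqref{eq:LL}, inserting $w[x',\phi']$ in the left-hand side of~\eqref{eq:cell} gives $\FF(x',\phi')$, up to an error at most $CQ$. Evaluating at a maximum point and at a minimum point of $f$, we get $|\FF(x,\phi)-\FF(x',\phi')|\le CQ$. Hence $\MM^+f\ge-CQ$ and $\MM^-f\le CQ$. Since $f$ has mean zero, at a maximum point $y_0$ we have
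\[
	-CQ\le\MM^+f(y_0)\le-c\int_{[1,2]^N}\big(f(y_0)-f(y_0+z)\big)dz=-c\max f.
\]
The same applies to $-f$. Thus $\|f\|_\infty\le CQ$, and Theorem~\ref{thm:CS} gives the H\"older bound.
\end{proof}

\begin{lema}[Freezing a Mather measure]\label{lem:defect}
Let $\nu:=\min\{\alpha,1+\gamma/(\sigma+\gamma)\}$ if $\alpha>1$ and $\sigma\ge1$, and let $\nu:=\alpha_*$ otherwise. For $x\in\R^N$ and $\mu\in\A(x)$, define
\[
	g(h):=\overline L^\mu_xu(x+h)+\overline\ell^\mu(x)-u(x),\qquad h\in\R^N.
\]
Then $g(0)\ge0$, with equality for some $\mu\in\A(x)$. Moreover, there is $p=p(x,\mu)\in\R^N$ such that $g(h)\ge p\cdot h-C|h|^\nu$ for all $h$.
\end{lema}

\begin{proof}
The first assertion is the equation $u=\II u$. For the second, let
\[
	w^h:=w\big[x+h,\ \LL_{x+h}u(x+h)+\ell(x+h,\cdot)\big].
\]
By~\eqref{eq:cell}, for every $(y,\theta)\in X$,
\[
	L^\theta_{x+h,y}w^h(y)+L^\theta_{x+h,y}u(x+h)+\ell^\theta(x+h,y)\ge u(x+h).
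\]
The definition of $\A(x)$, applied to $\pm w^h$, gives $\int L^\theta_{x,y}w^h(y)\,d\mu=0$. Integrating the inequality above with respect to $\mu$, we therefore obtain
\begin{multline*}
	g(h)\ge u(x+h)-u(x)-\big(\overline\ell^\mu(x+h)-\overline\ell^\mu(x)\big)\\
	-\frac12\int_X\int_{\R^N}Z^h(y,z)\big(K^\theta(x+h,y,z)-K^\theta(x,y,z)\big)\,dz\,d\mu,
\end{multline*}
where $Z^h(y,z):=\delta^2u(x+h,z)+\delta^2w^h(y,z)$. Since $|Z^h|\le C\min\{1,|z|^{\sigma+\gamma}\}$, the right-hand side is at least $-C|h|^{\alpha_*}$. This proves the lemma, with $p=0$, when $\nu=\alpha_*$.

Suppose now that $\alpha>1$ and $\sigma\ge1$. Then $u\in C_b^{1+\gamma}$, and Lemma~\ref{lem:cell} gives $|Z^h-Z^0|\le C\min\{|h|,|z|^{\sigma+\gamma}\}$. Consequently
\[
	\int_{\R^N}|Z^h-Z^0|\,|z|^{-N-\sigma}dz\le C|h|^{\gamma/(\sigma+\gamma)}.
\]
Replace $Z^h$ by $Z^0$, and expand $u$, $\ell$ and $K$ to first order at $x$. For $|h|\le1$, the right-hand side becomes $p\cdot h+O(|h|^\nu)$, with $|p|\le C$. For $|h|>1$, the claim follows from $|g|\le C$.
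\end{proof}

\subsection{The dyadic decomposition}
We use three kernels, provided by Lemma~\ref{lem:kernels}. The first two are smooth even probability densities $k,\rho$, with Fourier transforms supported in $B_1$, such that
\begin{equation}\label{eq:krho}
	k\asymp(1+|z|)^{-N-\sigma},\quad\rho\asymp(1+|z|)^{-N-2},\quad|D^mk|\le Ck,\quad|D^m\rho|\le C\rho\quad(m\le3).
\end{equation}
The third is a real even Schwartz function $\chi$, with $\widehat\chi=1$ in $B_2$ and $\widehat\chi=0$ outside $B_4$.

Fix $r\in(0,1/4]$. No constant below depends on $r$. Let $r_j:=2^jr$, and let $n$ be the integer with $1/2<r_n\le1$. We write $k_j:=r_j^{-N}k(\cdot/r_j)$, and likewise $\rho_j$ and $\chi_j$. In particular,
\begin{equation}\label{eq:kj}
	r_j^{-\sigma}k_j(z)\asymp(r_j+|z|)^{-N-\sigma},\qquad\rho_j\le Ck_j.
\end{equation}
By Lemma~\ref{lem:kernels},
\begin{equation}\label{eq:conv}
	k_i*k_j\le Ck_{\max\{i,j\}},\qquad\rho_j*k_j\ge ck_j,\qquad\rho_j*(|\chi_j|+|\chi_{j+1}|)\le C\rho_j.
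\end{equation}

We decompose $u=\sum_{j=0}^nf_j$, where
\[
	f_0:=u-\chi_1*u,\qquad f_j:=(\chi_j-\chi_{j+1})*u\quad(1\le j<n),\qquad f_n:=\chi_n*u.
\]
Since $\chi$ is even and $|\delta^2u(x,z)|\le C|z|^{\sigma+\gamma}$, we have $\|f_j\|_\infty\le Cr_j^{\sigma+\gamma}$. The Fourier supports give
\begin{equation}\label{eq:orth}
	k_i*f_j=\rho_i*f_j=0\quad(j\le i<n),\qquad f_j=\chi_{j-1}*f_j\quad(j\ge1).
\end{equation}

Let $\kappa\in(0,\gamma/4]$ be a small number, to be fixed in Step~3 of the proof of Proposition~\ref{prop:barrier}. Set
\begin{equation}\label{eq:param}
	\eta_1:=\frac\eta{2N+4},\qquad\lambda:=\frac{\eta_1}{2N+6},\qquad\beta:=\min\Big\{1,\ \sigma+\frac{\lambda\kappa}2\Big\}.
\end{equation}
Then $\beta+\kappa<\sigma+\gamma$. Also $\beta>\alpha_*$, unless $\beta=\alpha_*=1$. Distinguishing the cases $\nu<\beta$, $\nu=\beta=1$ and $\nu>\beta=1$, we find
\begin{equation}\label{eq:sum}
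	\sum_{j=0}^n2^{-j\beta}r_j^\nu=r^\beta\sum_{j=0}^nr_j^{\nu-\beta}\le C\omega(r).
\end{equation}
We measure the local roughness of $u$ by the functions
\begin{equation}\label{eq:E}
	F_j:=\sum_{i=0}^j2^{(j-i)(\beta+\kappa)}|f_i|,\qquad a_j:=r_j^{-\sigma}k_j*F_j,\qquad E:=r^{\alpha_*}+\sum_{j=0}^n2^{-j\beta}a_j.
\end{equation}
They satisfy $F_j\le Cr_j^{\sigma+\gamma}$, $a_j\le Cr_j^\gamma$ and $r^{\alpha_*}\le E\le C$. For $l\le i$ we have $F_l\le2^{-(i-l)(\beta+\kappa)}F_i$. Hence~\eqref{eq:conv} and~\eqref{eq:kj} give
\begin{equation}\label{eq:scales}
	k_i*a_l\le C\,2^{(i-l)(\sigma-\beta-\kappa)}a_i,\qquad a_l\le C\,2^{(i-l)(N+\sigma)}a_i\qquad(l\le i\le n).
\end{equation}

Call $a\ge0$ a \emph{weight at scale $r_j$} if
\[
	a(x')\le Ca(x)\ \text{ for }|x-x'|\le8r_j,\qquad\int_{|z|>r_j}\frac{a(x+z)}{|z|^{N+\sigma}}\,dz\le Cr_j^{-\sigma}a(x).
\]
By~\eqref{eq:kj} and~\eqref{eq:conv}, $a_j$ is a weight at every scale $r_i\le r_j$. Thus $E$ is a weight at scale $r$. If $a$ is a weight at scale $r_j$ and $|\varphi|+r_j^2|D^2\varphi|\le Cr_j^\sigma a$, then splitting the integral at $|z|=r_j$ shows that $\DD\varphi\le Ca$. In particular,~\eqref{eq:krho} gives
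\begin{equation}\label{eq:DE}
	r|DE|+r^2|D^2E|+r^\sigma\DD E\le CE.
\end{equation}
Likewise, suppose that functions $v_1,\dots,v_n$ satisfy
\begin{equation}\label{eq:pieces}
	|D^mv_j|\le Cr_j^{\sigma-m}a_j\qquad(0\le m\le3),
\end{equation}
and put $\zeta_j:=\sum_{l=j}^nv_l$. Applying the same observation to $v_j$ and $Dv_j$, and using $\beta\le1$, we get, for $K\in\mathcal L_0$,
\begin{equation}\label{eq:zeta}
	\DD v_j\le Ca_j,\qquad\DD\zeta_j\le C,\qquad|DL_K\zeta_j|\le C\sum_{l=j}^n\frac{a_l}{r_l}\le\frac{CE}r.
\end{equation}
By the last identity in~\eqref{eq:orth}, the functions $f_1,\dots,f_n$ satisfy~\eqref{eq:pieces}. The remaining piece $f_0$ contains all the high frequencies, and we estimate it using the equation.

\begin{lema}[High frequencies]\label{lem:high}
The function $\psi=f_0$ satisfies, for all $x\in\R^N$ and $|h|\le r$,
\begin{equation}\label{eq:psi}
	\DD\psi(x)\le C,\qquad|\psi(x)|\le Cr^\sigma E(x),\qquad|\psi(x+h)-\psi(x)|\le C\Big(\frac{|h|}r\Big)^{\eta}r^\sigma E(x).
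\end{equation}
\end{lema}

\begin{proof}
The first bound holds because $\|f_0\|_{C^{\sigma+\gamma}}\le C$. Fix $x_0$, and let $\zeta:=u-f_0=\sum_{j\ge1}f_j$. Then
\[
	\MM^-f_0\le\II u-\II\zeta=u-\II\zeta\le\MM^+f_0.
\]
By Lemma~\ref{lem:cell}, \eqref{eq:LL} and~\eqref{eq:zeta}, the oscillation of $u-\II\zeta$ in $B_{8r}(x_0)$ is at most $CE(x_0)$. Also $k_0*|f_0|\le r^\sigma E$. Hence $f(x):=f_0(x_0+rx)/(r^\sigma E(x_0))$ satisfies, for some $\Gamma\in\R$,
\[
	\int_{\R^N}\frac{|f(x)|\,dx}{(1+|x|)^{N+\sigma}}\le C,\qquad\MM^+f\ge\Gamma-C\quad\text{and}\quad\MM^-f\le\Gamma+C\quad\text{in }B_8.
\]
By Theorem~\ref{thm:CS}, it suffices to prove $|\Gamma|\le C$. Replacing $f$ by $-f$, we may assume $\Gamma\ge0$. The same theorem then gives $f\le C$ in $B_4$, while the integral bound gives a point of $B_1$ where $f\ge-C$. Therefore, for a large constant $C'$, the maximum of $f-C'|x|^2$ over $\overline{B_4}$ is attained at a point $x_1\in B_2$ with $f(x_1)\ge-C$. At this point,
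\[
	\delta^2f(x_1,z)\le\begin{cases}2C'|z|^2&\text{if }|z|\le1,\\|f(x_1+z)|+|f(x_1-z)|+C&\text{if }|z|>1.\end{cases}
\]
Thus $\Gamma-C\le\MM^+f(x_1)\le C$.
\end{proof}

\subsection{The barriers}

\begin{prop}[Strict sub- and supersolutions]\label{prop:barrier}
If $\kappa$ is small enough, then for each $r\in(0,1/4]$ there are $v^\pm\in C_b^{\sigma+\gamma}(\R^N)$ with $\|v^\pm-u\|_\infty\le Cr^{\alpha_*}$ and
\begin{equation}\label{eq:strict}
	\II v^+\le u-cE+C\omega(r),\qquad\II v^-\ge u+cE-C\omega(r)\qquad\text{in }\R^N.
\end{equation}
Each of them has the form $\psi+\sum_{j=1}^nv_j$, where the $v_j$ satisfy~\eqref{eq:pieces} and $\psi$ satisfies~\eqref{eq:psi}.
\end{prop}

\begin{proof}
For a large constant $A$, define
\[
	\Phi:=\sum_{j=0}^n2^{-j\beta}\rho_j*F_j+A\sum_{j=0}^{n-1}2^{-j\beta}\Big(\rho_j*|f_j|+A\,(\rho_j*u-u)\Big).
\]
Fix $x\in\R^N$ and $\mu\in\A(x)$. Write $L=L_K:=\overline L^\mu_x$, and let $g,p$ be as in Lemma~\ref{lem:defect}. The operator $L$ commutes with convolutions. We shall prove that
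\begin{equation}\label{eq:LPhi}
	L\Phi(x)\ge cE(x)-Cg(0)-C\omega(r).
\end{equation}
Put $b_j:=r_j^{-\sigma}k_j*|f_j|$. The constants in Steps~1--3 do not depend on $\kappa$ or $A$.

\smallskip
\emph{Step 1 (Kato's inequality).} We claim that
\begin{equation}\label{eq:kato}
	L(\rho_j*|f_j|)\ge c\,b_j-\rho_j*|Lf_j|\qquad(0\le j<n).
\end{equation}
Let $L^s$ be the operator with kernel $K$ restricted to $|z|>s$. Given $x'$, choose $\varsigma\in\{-1,1\}$ with $\varsigma f_j(x')=|f_j(x')|$. Then
\[
	L^s|f_j|(x')=\varsigma L^sf_j(x')+\int_{|z|>s}\big(|f_j|-\varsigma f_j\big)(x'+z)\,K(z)\,dz.
\]
The integrand is nonnegative, $K\ge cr_j^{-\sigma}k_j$ by~\eqref{eq:kj}, and $k_j*f_j=0$ by~\eqref{eq:orth}. Since $f_j\in C_b^{\sigma+\gamma}$, it follows that $L^s|f_j|\ge c\,b_j-|Lf_j|-o(1)$ as $s\to0$, uniformly in $\R^N$. Convolving with $\rho_j$ and letting $s\to0$ gives~\eqref{eq:kato}.

\smallskip
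\emph{Step 2 (The gain from mollification).} Let $\tilde g(h):=g(h)-p\cdot h$. Convolution with $\chi_j$ preserves affine functions. Hence
\[
	Lf_0(x+\cdot)=\tilde g-\chi_1*\tilde g,\qquad Lf_j(x+\cdot)=(\chi_j-\chi_{j+1})*\tilde g\quad(1\le j<n).
\]
By~\eqref{eq:conv}, $(\rho_j*|Lf_j|)(x)\le C\int\rho_j|\tilde g|$. On the other hand, Lemma~\ref{lem:defect} gives $|\tilde g|\le\tilde g+C|h|^\nu$. Since $\rho_j$ is even and $\nu<2$,
\[
	\int\rho_j|\tilde g|\le\int\rho_j\,g+Cr_j^\nu=L(\rho_j*u-u)(x)+g(0)+Cr_j^\nu.
\]
Together with~\eqref{eq:kato}, this shows that, for $j<n$ and all large $A$,
\begin{equation}\label{eq:onescale}
	L\Big(\rho_j*|f_j|+A\,(\rho_j*u-u)\Big)(x)\ge c\,b_j(x)-A\big(g(0)+Cr_j^\nu\big).
\end{equation}

\smallskip
\emph{Step 3 (From $b_j$ to $a_j$).} In $L\rho_j$, the jumps $|z|\le r_j$ contribute at least $-Cr_j^{-\sigma}\rho_j$, by~\eqref{eq:krho}. Moreover, $\int_{|z|>r_j}\rho_j(\cdot+z)K(z)\,dz\ge cr_j^{-\sigma}k_j$. Therefore
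\begin{equation}\label{eq:Lrho}
	L\rho_j\ge r_j^{-\sigma}(c\,k_j-C\rho_j).
\end{equation}
To absorb the negative term, we show that, for $0\le i\le n$,
\begin{equation}\label{eq:absorb}
	\sum_{j=i}^n2^{(j-i)\kappa}r_j^{-\sigma}\rho_j\le Cr_i^{-\sigma}k_i+C\kappa\sum_{j=i}^n2^{(j-i)\kappa}r_j^{-\sigma}k_j.
\end{equation}
Fix $z$, put $R:=r_i+|z|$, and let $l$ be the largest index in $\{i,\dots,n\}$ with $r_l\le R$. For $i\le j\le l$,
\[
	r_j^{-\sigma}k_j(z)\asymp R^{-N-\sigma},\qquad r_j^{-\sigma}\rho_j(z)\le C\,2^{-(l-j)(2-\sigma)}R^{-N-\sigma}.
\]
For $l<j\le n$, we have $r_j^{-\sigma}\rho_j(z)\le C\,2^{-(j-l)(N+\sigma)}R^{-N-\sigma}$. Thus the left-hand side of~\eqref{eq:absorb} is at most $C\,2^{(l-i)\kappa}R^{-N-\sigma}$. Now~\eqref{eq:absorb} follows from $2^\kappa-1\le\kappa$ and the identity
\[
	2^{(l-i)\kappa}=1+(2^\kappa-1)\sum_{j=i}^{l-1}2^{(j-i)\kappa}.
\]
Convolve~\eqref{eq:absorb} with $2^{-i\beta}|f_i|$, and sum over $i$. By the definition of $F_j$ and by~\eqref{eq:Lrho},
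\begin{equation}\label{eq:allscales}
	\sum_{j=0}^n2^{-j\beta}L(\rho_j*F_j)\ge(c-C\kappa)\sum_{j=0}^n2^{-j\beta}a_j-C\sum_{j=0}^n2^{-j\beta}b_j.
\end{equation}
We fix $\kappa$ so that $C\kappa\le c/2$ in this inequality.

\smallskip
\emph{Step 4 (Conclusion).} Multiply~\eqref{eq:onescale} by $A\,2^{-j\beta}$, sum over $j<n$, and add~\eqref{eq:allscales}. For $A$ large, now fixed, the terms $b_j$ with $j<n$ are absorbed. The remaining one is $2^{-n\beta}b_n\le Cr^\beta\le Cr^{\alpha_*}$. In view of~\eqref{eq:sum}, this proves~\eqref{eq:LPhi}.

Set $v^\pm:=u\mp t\Phi$, where $t=1/C$ and $C$ is the constant in~\eqref{eq:LPhi}. Writing $g_\mu$ for $g$, we have
\[
	\II v^\pm(x)-u(x)=\min_{\mu\in\A(x)}\big\{g_\mu(0)\mp t\,\overline L^\mu_x\Phi(x)\big\}.
\]
For $v^-$, apply~\eqref{eq:LPhi} to every $\mu$. For $v^+$, apply it to a measure with $g_\mu(0)=0$. This gives~\eqref{eq:strict}. Also $\|\Phi\|_\infty\le C\sum_j2^{-j\beta}r_j^{\sigma+\gamma}\le Cr^\beta\le Cr^{\alpha_*}$.

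Finally, $v^\pm=\sum_{j=0}^nv_j$, where
\[
	v_j:=f_j\mp t\Big(2^{-j\beta}\rho_j*\big(F_j+A\mathbf 1_{\{j<n\}}|f_j|\big)+A^2\sum_{i=0}^{n-1}2^{-i\beta}(\rho_i*f_j-f_j)\Big).
\]
In the last sum, $\rho_i*f_j=0$ if $i\ge j$, and $\rho_i*a_j\le Ca_j$ if $i<j$. Hence~\eqref{eq:pieces} holds for $j\ge1$. The function $\psi:=v_0$ is a linear combination of $f_0$ and $\rho_0*|f_0|$, with bounded coefficients. The former satisfies~\eqref{eq:psi} by Lemma~\ref{lem:high}. The latter satisfies~\eqref{eq:pieces} with $j=0$, and hence~\eqref{eq:psi} as well.
\end{proof}

\section{Application to rates of convergence in periodic homogenization}\label{sec:rates}

From now on $r=M\epsilon$, where $M\ge1$ is a large constant to be chosen. Since $u^\epsilon$ and $u$ are uniformly bounded, we may assume $r\le1/4$. Let $v=\psi+\zeta$ be one of the functions $v^\pm$, with $\zeta=\zeta_1$ and $\zeta_j=\sum_{l=j}^nv_l$.

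\subsection{Correctors and long jumps}
For $1\le j\le n$, define
\[
	w_j(x,\cdot):=w\big[x,\ \LL_x\zeta_j(x)+\ell(x,\cdot)\big].
\]
These functions are bounded by $C$. By Lemma~\ref{lem:cell}, \eqref{eq:LL} and~\eqref{eq:zeta},
\begin{align}
	\|w_1(x,\cdot)-w_j(x,\cdot)\|_{C^\eta}&\le C\sum_{1\le l<j}a_l(x),\label{eq:wa}\\
	\|w_j(x,\cdot)-w_j(x',\cdot)\|_{C^\eta}&\le C|x-x'|^{\alpha_*}+C|x-x'|\sup_{[x,x']}\sum_{l=j}^n\frac{a_l}{r_l}.\label{eq:wb}
\end{align}
The next lemma bounds the effect of freezing the slow variable of the corrector along long jumps. Its proof uses the cancellation that comes from the zero mean of the correctors. This cancellation is what removes the logarithm at $\alpha=\sigma<1$.

\begin{lema}[Long jumps]\label{lem:tail}
If $K\in\mathcal L_0$ is homogeneous of degree $-(N+\sigma)$, then, for every $x\in\R^N$,
\[
	\Big|\int_{|z|>r}\Big(w_1\big(x+z,\tfrac{x+z}\epsilon\big)-w_1\big(x,\tfrac{x+z}\epsilon\big)\Big)K(z)\,dz\Big|\le Cr^{-\sigma}E(x),
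\]
with $C$ independent of $M$.
\end{lema}

\begin{proof}
The region $|z|\ge r_n$ contributes at most $C\le Cr^{\alpha_*-\sigma}\le Cr^{-\sigma}E(x)$. Consider the annulus $B_{r_i}\setminus B_{r_{i-1}}$, with $1\le i\le n$, and let $j:=\lceil(1-\lambda)i\rceil$. We write
\[
	w_1(x+z,y)-w_1(x,y)=(w_1-w_j)(x+z,y)+G(z,y),\qquad G(z,y):=w_j(x+z,y)-w_1(x,y).
\]

By~\eqref{eq:wa} and~\eqref{eq:scales}, the first term contributes at most
\[
	Cr_i^{-\sigma}\sum_{1\le l<j}(k_i*a_l)(x)\le Cr^{-\sigma}2^{-i\beta}a_i(x)\sum_{1\le l<j}2^{l(\beta-\sigma)-(i-l)\kappa}.
\]
Here $i-l\ge\lambda i$ and $\beta-\sigma\le\lambda\kappa/2$, so the last sum is at most $i\,2^{-i\lambda\kappa/2}\le C$. The total over $i$ is at most $Cr^{-\sigma}E(x)$.

For the second term, note that $i-j\le\lambda i$ and $\lambda(N+3)=\eta_1/2$. We use~\eqref{eq:scales} for $l\le i$, and the fact that $a_l$ is a weight at scale $r_i$ for $l\ge i$. This gives
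\[
	\sup_{B_{r_i}(x)}\sum_{l=j}^n\frac{r_i}{r_l}\,a_l\le C\,2^{i\eta_1/2}\sum_{l=i}^n2^{i-l}a_l(x).
\]
By~\eqref{eq:wa} and~\eqref{eq:wb}, the $C^\eta(B_2\times\T^N)$ norm of $(z,y)\mapsto G(r_{i-1}z,y)$ is therefore at most
\[
	C\,2^{i\eta_1/2}\Big(r_i^{\alpha_*}+\sum_{l=1}^n\min\{1,2^{i-l}\}\,a_l(x)\Big)\le C\,2^{i(\beta+\eta_1/2)}E(x),
\]
where we used $\alpha_*\le\beta\le1$. This function has mean zero in $y$. Lemma~\ref{lem:osc}, with $T=r_{i-1}/\epsilon\ge2^{i-1}$, bounds its contribution by $Cr^{-\sigma}2^{i(\beta-\sigma-\eta_1/2)}E(x)$. These bounds are summable in $i$, since $\beta-\sigma\le\eta_1/4$.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the upper bound, with $v=v^+$. We use two small parameters $\tau,s\in(0,1/4)$, and we put $d:=(Ms)^{-\sigma}$. At the end we choose first $\tau$, then $s$, and then $M$, so that $d$ is small. Until then, the constants $c,C$ are independent of these three parameters. The superscripts $<$ and $>$ on an operator mean that its integral is restricted to $|z|\le sr$ and to $|z|>sr$, respectively.

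\smallskip
\emph{Step 1 (Doubling the variables in the high frequencies).} For $x\in\R^N$ and $|h|\le r$, let
\[
	U(x):=u^\epsilon(x)-\zeta(x)-\epsilon^\sigma w_1\big(x,\tfrac x\epsilon\big),\qquad
	\Psi(x,h):=U(x)-\psi(x+h)-r^\sigma E(x)\frac{|h|^2}{(\tau r)^2},
\]
and let $S:=\sup\Psi<\infty$. Taking $h=0$ gives
\begin{equation}\label{eq:S}
	\sup_{\R^N}(u^\epsilon-u)\le S+Cr^{\alpha_*}.
\end{equation}
Choose $x_0$, and a maximum point $h_0$ of $\Psi(x_0,\cdot)$, such that $\Psi(x_0,h_0)\ge S-d\,r^{\sigma+\alpha_*}$. Put
\[
	E_0:=E(x_0)\ge r^{\alpha_*},\qquad x_1:=x_0+h_0,\qquad q:=|h_0|^2/(\tau r)^2.
\]
From $\Psi(x_0,h_0)\ge\Psi(x_0,0)$ and~\eqref{eq:psi}, we get $q\le C(|h_0|/r)^\eta\le C$. Hence, for $\tau$ small,
\[
	|h_0|\le C\tau r\le r/4,\qquad q\le C\tau^\eta.
\]
The maximality of $h_0$ gives $\delta^2\psi(x_1,z)\ge-2r^\sigma E_0|z|^2/(\tau r)^2$ for $|z|\le sr$. Thus
\[
	L_K^>\psi(x_1)\le L_K\psi(x_1)+Cs^{2-\sigma}\tau^{-2}E_0\qquad\text{for all }K\in\mathcal L_0.
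\]
Define
\[
	\phi:=\LL_{x_0}\zeta(x_0)+\LL^>_{x_0}\psi(x_1)+\ell(x_0,\cdot).
\]
By~\eqref{eq:LL}, \eqref{eq:zeta} and~\eqref{eq:psi}, we have $\|\phi\|_*\le C$ and
\[
	\phi\le\LL_{x_1}v(x_1)+\ell(x_1,\cdot)+C(\tau+s^{2-\sigma}\tau^{-2})E_0+Cr^{\alpha_*}.
\]
The map $\FF(x_1,\cdot)$ is nondecreasing and commutes with the addition of constants. Lemma~\ref{lem:cell} and~\eqref{eq:strict} at $x_1$ therefore give
\begin{equation}\label{eq:Fphi}
	\FF(x_0,\phi)\le u(x_0)-cE_0+C(\tau+s^{2-\sigma}\tau^{-2})E_0+C\omega(r).
\end{equation}

\smallskip
\emph{Step 2 (Freezing the corrector).} Let $\hat w:=w[x_0,\phi]$, so that $\|\hat w\|_{C^{\sigma+\gamma}}\le C$, and let
\[
	V(x):=u^\epsilon(x)-\zeta(x)-\epsilon^\sigma\hat w\big(\tfrac x\epsilon\big).
\]
This function belongs to $C_b^{\sigma+\gamma}(\R^N)$. Since $E$ is a weight,~\eqref{eq:psi} gives $\|\LL^>_{x_0}\psi(x_1)\|_\infty\le Cs^{-\sigma}E_0$. By Lemma~\ref{lem:cell} and~\eqref{eq:wb},
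\begin{equation}\label{eq:what}
	\epsilon^\sigma\|w_1(x,\cdot)-\hat w\|_\infty\le C\epsilon^\sigma s^{-\sigma}E_0=Cd\,r^\sigma E_0\qquad\text{for }x\in B_{2r}(x_0).
\end{equation}
In particular, $|V-U|\le Cd\,r^\sigma E_0$ in $B_{2r}(x_0)$. We claim that, for homogeneous $K\in\mathcal L_0$,
\begin{equation}\label{eq:VU}
	|L_K^>(V-U)(x)|\le Cd\,s^{-\sigma}E_0\qquad\text{for }x\in B_r(x_0).
\end{equation}
Indeed, the bound on $V-U$ controls the term $(V-U)(x)$, and also $(V-U)(x+z)$ for $sr<|z|\le r$. For $|z|>r$, we write, with $y=(x+z)/\epsilon$,
\[
	(V-U)(x+z)=\epsilon^\sigma\big(w_1(x+z,y)-w_1(x,y)\big)+\epsilon^\sigma\big(w_1(x,y)-\hat w(y)\big).
\]
The first term contributes at most $CM^{-\sigma}E_0\le CdE_0$, by Lemma~\ref{lem:tail}. The second contributes at most $CdE_0$, by~\eqref{eq:what}.

\smallskip
\emph{Step 3 (The contact point).} Let $P(x):=r^\sigma E(x)|x-x_1|^2/(\tau r)^2$. In $\overline{B_{r/2}(x_0)}$, the inequality $\Psi(x,x_1-x)\le S$ and~\eqref{eq:DE} give
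\[
	U-P\le S+\psi(x_1),\qquad r|DP|+r^2|D^2P|\le C\tau^{-2}r^\sigma E_0.
\]
At $x_0$, the first inequality is an equality up to an error at most $d\,r^\sigma E_0$. Let $\tilde x$ be a maximum point of $V-P-r^{\sigma-2}E_0|\cdot-x_0|^2$ in this closed ball. Comparing the values at $\tilde x$ and $x_0$, and using the bound on $V-U$, we obtain, for $d$ small,
\begin{equation}\label{eq:contact}
	|\tilde x-x_0|\le C\sqrt d\,r\le r/4,\qquad U(\tilde x)\ge S+\psi(x_1)+P(\tilde x)-Cd\,r^\sigma E_0.
\end{equation}
By the maximality of $\tilde x$,
\begin{equation}\label{eq:near}
	L_K^<V(\tilde x)\le Cs^{2-\sigma}\tau^{-2}E_0\qquad\text{for all }K\in\mathcal L_0.
\end{equation}

For the remaining jumps, let $\Xi(x):=\psi(x+h_0)+q\,r^\sigma E(x)$. Since $\Psi(\cdot,h_0)\le S$, we have $U\le S+\Xi$ in $\R^N$. Since $\Xi(x_0)=\psi(x_1)+P(x_0)$, estimate~\eqref{eq:contact} gives
\[
	U(\tilde x)\ge S+\Xi(x_0)-C\tau^{-2}\sqrt d\,r^\sigma E_0.
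\]
By~\eqref{eq:psi} and~\eqref{eq:DE}, $|\Xi(\tilde x+z)-\Xi(x_0+z)|\le Cd^{\eta/2}r^\sigma E(x_0+z)$. Hence, for every $z$,
\[
	U(\tilde x+z)-U(\tilde x)\le\Xi(x_0+z)-\Xi(x_0)+C\tau^{-2}d^{\eta/2}r^\sigma\big(E(x_0+z)+E_0\big).
\]
Integrate against $K$ over $|z|>sr$. Since $E$ is a weight and $q\,r^\sigma\DD E(x_0)\le C\tau^\eta E_0$, we get
\[
	L_K^>U(\tilde x)\le L_K^>\psi(x_1)+C\big(\tau^\eta+\tau^{-2}s^{-\sigma}d^{\eta/2}\big)E_0.
\]
Together with~\eqref{eq:VU} and~\eqref{eq:near}, this yields, for homogeneous $K\in\mathcal L_0$,
\begin{equation}\label{eq:LV}
	L_KV(\tilde x)\le L_K^>\psi(x_1)+C\iota E_0,\qquad\iota:=\tau^\eta+s^{2-\sigma}\tau^{-2}+\tau^{-2}s^{-\sigma}d^{\eta/2}.
\end{equation}

\smallskip
\emph{Step 4 (Conclusion).} Let $\tilde y:=\tilde x/\epsilon$. By the homogeneity of the kernels, equation~\eqref{eq:eps} at $\tilde x$ reads
\[
	u^\epsilon(\tilde x)=\inf_\theta\big\{L^\theta_{\tilde x,\tilde y}V(\tilde x)+L^\theta_{\tilde x,\tilde y}\zeta(\tilde x)+L^\theta_{\tilde x,\tilde y}\hat w(\tilde y)+\ell^\theta(\tilde x,\tilde y)\big\}.
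\]
We bound the first term by~\eqref{eq:LV}. In the second, we move the point of evaluation to $x_0$; by~\eqref{eq:zeta}, this costs $C\sqrt d\,E_0\le C\iota E_0$. We then replace the slow variable $\tilde x$ by $x_0$ in the kernels and in $\ell$; by~\eqref{eq:LL}, this costs $Cr^{\alpha_*}$. The result is
\[
	u^\epsilon(\tilde x)\le\inf_\theta\big\{L^\theta_{x_0,\tilde y}\hat w(\tilde y)+\phi(\tilde y,\theta)\big\}+C\iota E_0+Cr^{\alpha_*}.
\]
The infimum equals $\FF(x_0,\phi)$. By~\eqref{eq:Fphi},
\[
	u^\epsilon(\tilde x)-u(\tilde x)\le-(c-C\iota)E_0+C\omega(r).
\]
We now choose $\tau$, then $s$, and then $M$, independently of $\epsilon$, so that $C\iota\le c$ and the earlier smallness conditions hold. Then $u^\epsilon(\tilde x)-u(\tilde x)\le C\omega(r)$. Since $P\ge0$, $|\psi|\le Cr^\sigma$ and $|U-(u^\epsilon-u)|\le Cr^{\alpha_*}$, estimate~\eqref{eq:contact} gives $S\le C\omega(r)$. By~\eqref{eq:S},
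\[
	\sup_{\R^N}(u^\epsilon-u)\le C\omega(M\epsilon)\le C\omega(\epsilon).
\]

For the lower bound, apply Steps~1--4 to $-u^\epsilon$, $-u$ and $-v^-$. This replaces $\ell$ by $-\ell$, $\inf_\theta$ by $\sup_\theta$, $\FF(x,\phi)$ by $-\FF(x,-\phi)$, and $w[x,\phi]$ by $-w[x,-\phi]$. Lemmas~\ref{lem:cell} and~\ref{lem:tail} are unchanged, and~\eqref{eq:strict} supplies the strict inequality. Beyond these, Steps~1--4 used only that $\inf_\theta$ and $\FF$ are monotone and commute with the addition of constants, which remains true. Hence $\sup(u-u^\epsilon)\le C\omega(\epsilon)$.
\end{proof}

\section{Optimality of the rates}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We give three linear examples. In each one, $\ell(x,\cdot)$ is a multiple of $\cos(2\pi y_1)$ or $\sin(2\pi y_1)$, and the operator acts as $-(-\Delta)^{\sigma/2}$ on functions of $y_1$. Hence $(2\pi)^{-\sigma}\ell(x,\cdot)$ solves~\eqref{eq:cell} with $\phi=\ell(x,\cdot)$ and $\FF=0$. It follows that $u=0$.

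\smallskip
\emph{Case $\alpha_*=\sigma$.} Take $L=-(-\Delta)^{\sigma/2}$ and $\ell=\cos(2\pi y_1)$. Then $u^\epsilon(x)=\cos(2\pi x_1/\epsilon)/(1+(2\pi/\epsilon)^\sigma)$, which has size $\epsilon^\sigma$.

\smallskip
\emph{Case $\alpha_*=\alpha\le1$.} Take the same operator, and
\[
	\ell(x,y)=b(x_1)\cos(2\pi y_1),\qquad b(t):=(1+t^2)^{-\alpha/2}\cos(\pi t^2).
\]
Since $|b(t)|\le C(1+|t|)^{-\alpha}$ and $|b'(t)|\le C(1+|t|)^{1-\alpha}$, we have $b\in C_b^\alpha(\R)$. Fix a nonzero $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, and let $\varphi_\epsilon(x):=\varphi(x)\cos(\pi x_1^2-\pi\epsilon^{-2})$. These functions are bounded in $C^2$ and supported in $B_1$, so that $\|\varphi_\epsilon+(-\Delta)^{\sigma/2}\varphi_\epsilon\|_{L^1}\le C$. For $x\in B_1$ and $x':=x+e_1/\epsilon$,
\[
	\ell\big(x',\tfrac{x'}\epsilon\big)=\frac{\epsilon^\alpha}2\Big(\cos\big(\pi x_1^2-\pi\epsilon^{-2}\big)+\cos\big(4\pi x_1/\epsilon+\pi x_1^2+3\pi\epsilon^{-2}\big)+O(\epsilon)\Big).
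\]
Test~\eqref{eq:eps} against $\varphi_\epsilon(\cdot-e_1/\epsilon)$. After an integration by parts, the second cosine contributes $O(\epsilon^{\alpha+1})$. Thus, for small $\epsilon$,
\[
	C\|u^\epsilon\|_\infty\ge\frac{\epsilon^\alpha}2\Big(\min_{a\in\R}\int\varphi(x)\cos^2(\pi x_1^2-a)\,dx-C\epsilon\Big)\ge c\,\epsilon^\alpha.
\]

\smallskip
\emph{Case $\alpha,\sigma>1$ and $N\ge2$.} Let $\mathcal R$ be the Fourier multiplier with symbol $\xi_1\xi_2|\xi|^{\sigma-2}$. By homogeneity and rotation invariance,
\[
	\int_{\R^N}(1-\cos(\xi\cdot z))\frac{z\otimes z}{|z|^{N+\sigma+2}}\,dz=|\xi|^\sigma\Big(c_1I+c_2\frac{\xi\otimes\xi}{|\xi|^2}\Big),
\]
where $c_2$ is a positive multiple of $\int_{|z|=1}|z_1|^\sigma(z_1^2-z_2^2)>0$. Hence the kernel of $\mathcal R$ is a multiple of $z_1z_2|z|^{-N-\sigma-2}$. For a small fixed $t>0$, the data
\[
	L_y=-(-\Delta)^{\sigma/2}-2t\cos(2\pi y_1)\,\mathcal R,\qquad\ell(x,y)=\sin(2\pi y_1)\cos x_2
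\]
therefore satisfy \ref{H0}--\ref{H2}. By uniqueness, $u^\epsilon$ depends only on $(x_1,x_2)$, with periods $\epsilon$ and $2\pi$. Let $T:=2\pi/\epsilon$, and let $\hat u_j$ be the Fourier coefficient of $u^\epsilon$ corresponding to $e^{\mathrm i(jTx_1+x_2)}$. The equation gives
\[
	\big(1+(1+j^2T^2)^{\sigma/2}\big)\hat u_j+t\,(m_{j-1}\hat u_{j-1}+m_{j+1}\hat u_{j+1})=\hat\ell_j,\qquad m_j:=jT(1+j^2T^2)^{\sigma/2-1},
\]
with $\hat\ell_{\pm1}=\pm1/(4\mathrm i)$ and $\hat\ell_0=0$. By Theorem~\ref{thm:main}, $m_{\pm2}\hat u_{\pm2}=O(T^{\sigma-2})=o(1)$. Since $m_0=0$, the equations for $j=\pm1$ give $\hat u_{\pm1}=T^{-\sigma}(\pm1/(4\mathrm i)+o(1))$. The equation for $j=0$ then gives $2\hat u_0=-tT^{-1}(1/(2\mathrm i)+o(1))$. Hence $\|u^\epsilon\|_\infty\ge|\hat u_0|\ge c\,\epsilon$.
\end{proof}

\appendix
\section{Appendix}

\begin{lema}\label{lem:kernels}
There are kernels $k,\rho,\chi$ as described in Section~\ref{sec:barriers}, and they satisfy~\eqref{eq:conv}.
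\end{lema}

\begin{proof}
Take for $\widehat\chi$ a smooth even cutoff function. Let $\vartheta\ne0$ be a real even Schwartz function with $\widehat\vartheta$ supported in $B_{1/2}$. Define $k$ and $\rho$ by normalizing $\vartheta^2*(1+|\cdot|)^{-a}$, for $a=N+\sigma$ and $a=N+2$. Their Fourier transforms are supported in $B_1$. The inequality $(1+|z-z'|)^{-a}\le(1+|z'|)^a(1+|z|)^{-a}$ shows that $|\varphi|*(1+|\cdot|)^{-a}\le C_\varphi(1+|\cdot|)^{-a}$ for every Schwartz function $\varphi$. For any nonzero continuous $\varphi$, the reverse inequality follows by integrating over a fixed ball. This gives~\eqref{eq:krho} and the last two bounds in~\eqref{eq:conv}.

For the first bound, let $j\le i$. If $|z|\le r_i$, then $(k_i*k_j)(z)\le\|k_i\|_\infty\le Ck_i(z)$. If $|z|>r_i$, one of the two arguments in the convolution has modulus at least $|z|/2$. Hence $(k_i*k_j)(z)\le C(r_i^\sigma+r_j^\sigma)|z|^{-N-\sigma}\le Ck_i(z)$.
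\end{proof}

The last lemma needs no regularity of the kernel in the angular variable, because the cancellation takes place along rays.

\begin{lema}\label{lem:osc}
Let $K\in\mathcal L_0$ be homogeneous of degree $-(N+\sigma)$. Let $G\in C_b^\eta(B_2\times\T^N)$ satisfy $\int_{\T^N}G(z,y)\,dy=0$ for all $z$. Then, for $T\ge1$ and $y_0\in\T^N$,
\[
	\Big|\int_{B_2\setminus B_1}G(z,y_0+Tz)K(z)\,dz\Big|\le CT^{-\eta_1}\|G\|_{C^\eta},\qquad\eta_1=\frac\eta{2N+4}.
\]
\end{lema}

\begin{proof}
Assume $\|G\|_{C^\eta}=1$. In polar coordinates, the left-hand side is at most
\[
	\Lambda\int_{|\xi|=1}\Big|\int_1^2t^{-1-\sigma}G(t\xi,y_0+Tt\xi)\,dt\Big|\,d\xi.
\]
Divide $[1,2]$ into $Q$ equal intervals. On each interval $I$, replace the periodic function $t^{-1-\sigma}G(t\xi,\cdot)$ by its value at the left endpoint, and then by the convolution of that function with $Q^N\chi(Q\,\cdot)$. The total error is at most $CQ^{-\eta}$. What remains is a trigonometric polynomial with bounded coefficients and with frequencies $m\in\Z^N$, $0<|m|\le CQ$. For each frequency,
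\[
	\Big|\int_Ie^{2\pi\mathrm iTt\,m\cdot\xi}\,dt\Big|\le\min\big\{1,|Tm\cdot\xi|^{-1}\big\}\le|Tm\cdot\xi|^{-1/2}.
\]
The integral of the last expression over the sphere is at most $CT^{-1/2}$. The whole quantity is therefore at most $C(Q^{-\eta}+Q^{N+1}T^{-1/2})$. Choose $Q=\lceil T^{1/(2N+4)}\rceil$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A09} M.~Arisawa, \emph{Homogenization of a class of integro-differential equations with L\'evy operators}, Comm. Partial Differential Equations 34 (2009), 617--624.

\bibitem{BJ07} G.~Barles and E.~R.~Jakobsen, \emph{Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations}, Math. Comp. 76 (2007), 1861--1893.

\bibitem{CS09} L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CS11} L.~Caffarelli and L.~Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011), 1163--1187.

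\bibitem{CM09} F.~Camilli and C.~Marchi, \emph{Rates of convergence in periodic homogenization of fully nonlinear uniformly elliptic PDEs}, Nonlinearity 22 (2009), 1481--1498.

\bibitem{CCKW24} X.~Chen, Z.-Q.~Chen, T.~Kumagai and J.~Wang, \emph{Quantitative periodic homogenization for symmetric non-local stable-like operators}, arXiv:2409.08120.

\bibitem{CRT26} A.~Ciomaga, A.~Rodriguez-Paredes and E.~Topp, \emph{$C^{\sigma+\alpha}$ regularity for fractional Hamilton--Jacobi equations, and rates of convergence in periodic homogenization}, arXiv:2610.16211.

\bibitem{E89} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{E92} L.~C.~Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

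\bibitem{FR26} X.~Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem{FRRO24} X.~Fern\'andez-Real and X.~Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

\bibitem{GTY20} X.~Guo, H.~V.~Tran and Y.~Yu, \emph{Remarks on optimal rates of convergence in periodic homogenization of linear elliptic equations in non-divergence form}, Partial Differ. Equ. Appl. 1 (2020).

\bibitem{KNW26} K.~Kim, S.~Nowak and M.~Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem{KL16} S.~Kim and K.-A.~Lee, \emph{Higher order convergence rates in theory of homogenization: equations of non-divergence form}, Arch. Ration. Mech. Anal. 219 (2016), 1273--1304.

\bibitem{Kr00} N.~V.~Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields 117 (2000), 1--16.

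\bibitem{Li13} D.~Li, \emph{On a frequency localized Bernstein inequality and some generalized Poincar\'e-type inequalities}, arXiv:1212.0183.

\bibitem{Marchi} C.~Marchi, \emph{Continuous dependence estimates for the ergodic problem of Bellman equation with an application to the rate of convergence for the homogenization problem}, arXiv:1301.4105.

\bibitem{RPT23} A.~Rodr\'iguez-Paredes and E.~Topp, \emph{Rates of convergence in periodic homogenization of nonlocal Hamilton--Jacobi--Bellman equations}, arXiv:2012.02908.

\bibitem{S10} R.~W.~Schwab, \emph{Periodic homogenization for nonlinear integro-differential equations}, SIAM J. Math. Anal. 42 (2010), 2652--2680.

\bibitem{Serra15} J.~Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 3571--3601.

\bibitem{ST26} T.~Sprekeler and H.~V.~Tran, \emph{Analytical and numerical periodic homogenization of Hamilton--Jacobi--Bellman and Isaacs equations in a $W^{2,p}$ Cordes framework}, arXiv:2610.17142.

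\bibitem{Tao01} T.~Tao, \emph{Global regularity of wave maps. I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), 299--328.

\bibitem{WZ11} H.~Wang and Z.~Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011), 105--129.

\end{thebibliography}
\end{document}
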